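# A short proof of Olayé's error bounds for recovering telomere lengths from senescence times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olayé proved pointwise error bounds of order $1/N$ for two estimators of an initial telomere length distribution, one for cells with a single telomere and one for cells with $2k$ telomeres. We give one short, self-contained proof of both bounds, with the same hypotheses and exponents and with explicit constants. The idea is to integrate out the lengths before approximating. This removes the boundary analysis and the combinatorics of the original proof, and leaves one Taylor estimate, applied twice. A separate final section uses the same representation to remove the factor that is exponential in $k$, which answers a question of Olayé.

## 1. Introduction

### 1.1. The theorem

We write the two models of [1] in a common notation. Fix $b,N>0$, a probability density $n_0$ on $\mathbb R_+$, and a probability density $g$ on $[0,\delta]$ with first two moments $m_1,m_2$ and Laplace transform $\mathcal Lg$. Let $V$ be a random vector in $\mathbb R_+^d$ of one of two kinds.

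* **One telomere.** Here $d=1$, $V$ has density $g$, and $m:=m_1$.
* **$k$ chromosomes.** Here $d=2k$ and $m:=m_1/2$. The pairs $(V_i,V_{i+k})$, $1\le i\le k$, are independent. In each pair, one entry chosen by a fair coin has density $g$ and the other is $0$. The law of $V$ is the measure $\mu$ of [1].

In both cases $\mathbb EV_i=m$. Cells divide at rate $bN$, and each division shortens the telomeres by a copy of $J=V/N$. This is the scaling hypothesis $(H_1)$ of [1]. The length density $n\in C(\mathbb R_+;L^1(\mathbb R_+^d))$ and the senescence time density $n_\partial$ satisfy

$$
\begin{aligned}
\partial_tn(t,y)&=bN\,\mathbb E\big[n(t,y+J)-n(t,y)\big],\qquad n(0,y)=\prod_{i=1}^dn_0(y_i),\\
n_\partial(t)&=bN\int_{\mathbb R_+^d}n(t,y)\,\mathbb P\big(y-J\notin\mathbb R_+^d\big)\,dy .
\end{aligned}\tag{1}
$$

The estimators $\widehat n_0^{(1)}$ and $\widehat n_0^{(2k)}$ of [1] are the cases $d=1$ and $d=2k$ of

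$$
\widehat n(x)=\frac{n_\partial(t)}{d\,b\,m\,\big(\int_t^\infty n_\partial\big)^{\theta}},\qquad t=\frac{x}{bm},\quad \theta=1-\frac1d .
$$

The hypotheses on $n_0$ are as follows, where $u$ ranges over $\mathbb R_+$.

* $(H_2)$ We have $n_0\in W^{2,1}(\mathbb R_+)$, $|n_0''(u)|\le C_\lambda e^{-\lambda u}$ and $|n_0'(u)|\le C'_\lambda e^{-\lambda u}$, where $\lambda,C_\lambda,C'_\lambda>0$.
* $(H_3)$ We have $n_0(u)\le D_\lambda\lambda e^{-\lambda u}$, where $D_\lambda\ge1$.
* $(H_4)$ We have $n_0(u)\ge D_\omega f_\omega(u)e^{-\omega u}\big/\int_0^\infty f_\omega(z)e^{-\omega z}dz$, where $\omega\ge\lambda$, $0<D_\omega\le1$, and $f_\omega\ge0$ is non-decreasing.

Put $L=\max(1,\lambda,C_\lambda,C'_\lambda)$ and

$$
\lambda_N=\frac N{m_1}\Big[1-\mathcal Lg\big(\tfrac\lambda N\big)\Big],\qquad
\lambda'_N=\frac N{km_1}\Big[1-\mathcal Lg\big(\tfrac\lambda N\big)^k\Big],\qquad
\omega'_N=\frac N{km_1}\Big[1-\mathcal Lg\big(\tfrac\omega N\big)^k\Big],
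$$

$$
\beta'_N=(\lambda+2k\lambda'_N)-\big(\omega+(2k-1)\omega'_N\big).
$$

**Theorem 1** (Olayé [1, Theorem 2.7], here with explicit constants). *The following hold for all $N>0$ and $x\ge0$.*

*(a) If $d=1$ and $(H_2)$ holds, then*

$$
|\widehat n(x)-n_0(x)|\le\frac{c_1}N(x+1)e^{-\lambda_Nx},\qquad c_1=\frac{m_2\max(C_\lambda,C'_\lambda)}{2m_1}.
$$

*(b) If $d=2k$ and $(H_2)$–$(H_4)$ hold, then*

$$
|\widehat n(x)-n_0(x)|\le\frac{d_1}N\Big(\frac{D_\lambda}{D_\omega}\Big)^{2k}(k^2x+k+1)e^{-\beta'_Nx},\qquad d_1=\frac{2m_2L^3D_\lambda}{m_1}.
$$

### 1.2. Previous work

The only earlier proof I know is the one in [1, Sections 3–4 and Appendix A], which builds on the transport approximation of Armiento, Doumic, Moireau and Rezaei [3]. (Statement numbers refer to the revised arXiv version of [1].) The sequel [2] adapts the same method to a second-order approximation for $d=1$.

The proof in [1] first compares the density $n$ with the solution of a transport equation (Lemma 3.5). It then transfers this comparison to the flux $n_\partial$, which is an integral over a layer of width $\delta/N$ along the boundary of the orthant. The transfer needs a second key lemma (Lemma 3.6). For $d=2k$ the proof also needs:

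* a decomposition of the layer according to the number of short telomeres, with a separate estimate near the corners (Lemma 4.8);
* counts of shortening patterns (Lemmas 4.7, A.6 and A.7);
* lower bounds for two survival functions (Lemmas 4.10 and 4.11).

### 1.3. What is new

We never approximate the density. Let $F$ be the tail function of $n_0$ and let $\Phi(y)=\prod_iF(y_i)$. The survival probability is exactly $Q(x)=\mathbb E\Phi(S_x)$, where $S$ is the accumulated shortening, and the flux is a constant multiple of $Q'$. The process $S$ is never absorbed, so there is no boundary layer, and there are no faces or corners to treat. One estimate, applied to $\Phi$ and to $\sum_i\partial_i\Phi$, controls both $Q$ and $Q'$ in every dimension. It needs only the means $\mathbb EV_i$ and the law of $\sum_iV_i$, so there is nothing to count.

Section 2 is the entire proof of Theorem 1 and uses no result of [1]. It does share some ingredients with [1]. Our Lemma is a version of the Taylor–Duhamel estimate of [1, Lemma 3.5], proved by interpolation in the manner of Lindeberg and Trotter [4]. The Poisson series, the identity $\widehat n=-(Q^{1/d})'$ and the lower bound on $F$ also appear there. The simplification comes from applying the Taylor estimate to the tail function $\Phi$.

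Section 3 proves a stronger form of part (b). It is not needed for Theorem 1.

## 2. Proof of Theorem 1

Write $|y|=\sum_iy_i$ for $y\in\mathbb R_+^d$, and let $\mathbf 1=(1,\dots,1)$. Put $r=N/m$, so that $r\,\mathbb EJ=\mathbf 1$. Let $(S_s)_{s\ge0}$ be the compound Poisson process that starts at $0$ and jumps at rate $r$ by independent copies $J^1,J^2,\dots$ of $J$. Define

$$
Ah(y)=r\,\mathbb E[h(y+J)-h(y)],\qquad Th=\sum_i\partial_ih,\qquad R=A-T .
$$

Conditioning on the number of jumps gives, for bounded or integrable $h$,

$$
\mathbb Eh(y+S_s)=e^{-rs}\sum_{j\ge0}\frac{(rs)^j}{j!}\,\mathbb Eh(y+J^1+\dots+J^j)=e^{sA}h(y).\tag{2}
$$

In particular, for $p>0$,

$$
\mathbb Ee^{-p|S_s|}=e^{-d\bar ps},\qquad\text{where}\quad\bar p:=\frac rd\,\mathbb E\big[1-e^{-p|J|}\big]\le\frac rd\,p\,\mathbb E|J|=p.\tag{3}
$$

Set $\sigma=\frac r2\mathbb E|J|^2$. If $d=1$, then $\bar\lambda=\lambda_N$ and $\sigma=m_2/(2m_1N)$. If $d=2k$, then $|V|$ is a sum of $k$ independent variables with density $g$, so $\bar\lambda=\lambda'_N$, $\bar\omega=\omega'_N$ and $\sigma\le k^2m_2/(m_1N)$.

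### Step 1. An exact formula for the estimator

Let

$$
F(u)=\int_u^\infty n_0,\qquad\Phi(y)=\prod_iF(y_i),\qquad Q(x)=\mathbb E\Phi(S_x),\qquad U(x)=\Phi(x\mathbf 1)=F(x)^d .
$$

In the time variable $x=bmt$, equation (1) reads $\partial_xn=An$. Since $A$ is bounded on $L^1$, its unique solution is $e^{xA}n(0,\cdot)$. Integrating (2) over $y$ therefore gives $\int n(t,y)\,dy=Q(bmt)$.

Integrating the first line of (1) over $y$ gives $\frac{d}{dt}\int n(t,y)\,dy=-n_\partial(t)$. Also $Q(x)\ge\mathbb P(S_x=0)>0$, and $Q(x)\to0$ as $x\to\infty$ because every coordinate of $S_x$ tends to infinity almost surely. Hence $n_\partial(t)=-bm\,Q'(bmt)$ and $\int_t^\infty n_\partial=Q(bmt)$. We obtain

$$
\widehat n=-\frac{Q'}{d\,Q^\theta},\qquad\text{while}\qquad -U'=d\,n_0\,U^\theta.\tag{4}
$$

### Step 2. One Taylor estimate

Call $h\in C^1(\mathbb R_+^d)$ *$K$-regular* if $h$ and $\nabla h$ are bounded and

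$$
|\partial_ih(y+v)-\partial_ih(y)|\le K|v|e^{-\lambda|y|}\qquad(y,v\in\mathbb R_+^d,\ 1\le i\le d).
$$

We use this notion only for $h=\Phi$ and $h=T\Phi$. By $(H_2)$, the functions $F,F',F''$ are bounded and absolutely continuous. So for these two functions it suffices to check that $|\partial_j\partial_ih(y)|\le Ke^{-\lambda|y|}$, as one sees by moving from $y$ to $y+v$ one coordinate at a time.

**Lemma.** *If $h$ is $K$-regular, then*

$$
|Rh(y)|\le\sigma Ke^{-\lambda|y|}\qquad\text{and}\qquad|\mathbb Eh(S_x)-h(x\mathbf 1)|\le\sigma Kx\,e^{-d\bar\lambda x}.
$$

*Proof.* Since $r\,\mathbb EJ=\mathbf 1$, we have

$$
Rh(y)=r\,\mathbb E\int_0^1J\cdot\big(\nabla h(y+uJ)-\nabla h(y)\big)\,du.\tag{5}
$$

The integrand is at most $Ku|J|^2e^{-\lambda|y|}$ in absolute value, which gives the first bound.

For the second, interpolate between $x\mathbf 1$ and $S_x$ by $Y_s=S_s+(x-s)\mathbf 1$, $0\le s\le x$. Differentiating the series (2) with $y=(x-s)\mathbf 1$ gives

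$$
\frac d{ds}\mathbb Eh(Y_s)=\mathbb E\,Rh(Y_s).\tag{6}
$$

By the first bound and (3), the absolute value of this derivative is at most

$$
\sigma K\,\mathbb Ee^{-\lambda|Y_s|}=\sigma Ke^{-d\bar\lambda s-d\lambda(x-s)}\le\sigma Ke^{-d\bar\lambda x}.
$$

Integrate over $s\in[0,x]$. ∎

Suppose now that $\Phi$ is $K_0$-regular and $T\Phi$ is $K_1$-regular. We have $Q'(x)=\mathbb E\,A\Phi(S_x)$ by (2), and $U'(x)=T\Phi(x\mathbf 1)$. Thus

$$
Q'(x)-U'(x)=\mathbb E\,R\Phi(S_x)+\big[\mathbb E\,T\Phi(S_x)-T\Phi(x\mathbf 1)\big].
$$

The Lemma, applied to $\Phi$ and to $T\Phi$, and (3) give

$$
|Q-U|(x)\le\sigma K_0x\,e^{-d\bar\lambda x},\qquad|Q'-U'|(x)\le\sigma(K_0+K_1x)\,e^{-d\bar\lambda x}.\tag{7}
$$

### Step 3. Part (a)

When $d=1$ we have $\Phi''=-n_0'$ and $(T\Phi)''=-n_0''$, so we may take $K_0=C'_\lambda$ and $K_1=C_\lambda$. Since $\theta=0$, (4) and (7) give

$$
|\widehat n(x)-n_0(x)|=|Q'-U'|(x)\le\frac{m_2}{2m_1N}(C'_\lambda+C_\lambda x)e^{-\lambda_Nx}.
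$$

This proves (a).

### Step 4. Part (b)

By $(H_2)$ and $(H_3)$, $|F^{(j)}(u)|\le L^jD_\lambda e^{-\lambda u}$ for $0\le j\le3$. Every partial derivative of $\Phi$ of order $j\le3$ is therefore bounded by $L^jD_\lambda^de^{-\lambda|y|}$. So (7) holds with $K_0=L^2D_\lambda^d$ and $K_1=dL^3D_\lambda^d$.

In $F(u)=\int_0^\infty n_0(u+z)\,dz$, use $(H_4)$ and $f_\omega(u+z)\ge f_\omega(z)$. This gives the first inequality below, and (3) then gives the second:

$$
F(u)\ge D_\omega e^{-\omega u},\qquad Q(x)\ge D_\omega^d\,e^{-d\bar\omega x}.\tag{8}
$$

By (4), and because $|z^\theta-1|\le|z-1|$ for $z\ge0$,

$$
|\widehat n-n_0|=\left|\frac{U'-Q'}{d\,Q^\theta}+n_0\Big(\big(U/Q\big)^\theta-1\Big)\right|\le\frac{|Q'-U'|}{d\,Q^\theta}+n_0\,\frac{|Q-U|}Q .
$$

Insert (7), (8) and $(H_3)$, and use $D_\omega\le1\le D_\lambda$ and $\max(1,\lambda)\le L$:

$$
|\widehat n(x)-n_0(x)|\le\sigma L^3D_\lambda\Big(\frac{D_\lambda}{D_\omega}\Big)^d\Big[\Big(\frac1d+x\Big)e^{-(d\bar\lambda-(d-1)\bar\omega)x}+x\,e^{-(\lambda+d\bar\lambda-d\bar\omega)x}\Big].
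$$

The two rates in the exponentials equal $\beta'_N+(\omega-\lambda)$ and $\beta'_N+(\omega-\bar\omega)$, so both are at least $\beta'_N$. Finally,

$$
\sigma\Big(\frac1d+2x\Big)\le\frac{2m_2}{m_1N}(k^2x+k).\tag{9}
$$

This proves (b) and completes the proof of Theorem 1. ∎

## 3. Supplement: polynomial dependence on the number of chromosomes

Olayé [1, Section 6] asks whether the factor $(D_\lambda/D_\omega)^{2k}$ can be removed from the estimation error, so that this error grows at most polynomially in $k$. He also asks for a better exponent than $\beta'_N$. The representation above gives both.

**Theorem 2.** *Let $d=2k$, assume $(H_2)$–$(H_4)$, and put $\gamma_N=\min(2\lambda'_N-\omega'_N,\ 2\lambda-\omega)$. For all $N>0$ and $x\ge0$,*

$$
|\widehat n(x)-n_0(x)|\le\frac{128\,m_2LD_\lambda^2}{m_1D_\omega}\cdot\frac{k^2x+k}N\,e^{-\gamma_Nx}.
$$

To compare the exponents, write $\beta'_N=\bar\lambda-(\omega-\lambda)-(2k-1)(\bar\omega-\bar\lambda)$. Since $\bar\lambda\le\lambda\le\omega$ and $\bar\lambda\le\bar\omega$, we have $\gamma_N\ge\beta'_N$. Also $\gamma_N\ge-\omega$ for all $k$ and $N$, so the error at a fixed $x$ is $O(k^2/N)$. As $N\to\infty$, $\gamma_N\to\lambda-(\omega-\lambda)$, whereas $\beta'_N\to\lambda-2k(\omega-\lambda)$.

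*Proof.* We bound the derivatives of $\Phi$ relative to $\Phi$, and then interpolate the estimator itself.

**Derivatives of $F$.** Put $w(u)=D_\lambda e^{-\lambda u}$. By $(H_3)$ and (8), $0<F\le w$, so $\rho:=(w/F)^{1/3}\ge1$. With $\Lambda=4L^{1/3}$, we claim the Landau–Kolmogorov type inequality

$$
|F^{(j)}|\le\Lambda^jF\rho^j\qquad(0\le j\le3).\tag{10}
$$

The case $j=0$ is trivial, and $j=3$ follows from $|F'''|\le Lw$.

For $j=1,2$, fix $u$ and put $\tau=1/(L^{1/3}\rho(u))$, $a=\tau F'(u)$ and $c=\tau^2F''(u)$. On $[u,\infty)$ we have $0\le F\le F(u)$ and $\tau^3|F'''|\le F(u)$. Taylor's formula at the points $u+\tau$ and $u+2\tau$ shows that $|a+c/2|$ and $|a+c|$ are both at most $\frac76F(u)$. Hence $|a|\le\frac72F(u)$ and $|c|\le\frac{14}3F(u)$, which proves (10).

The functions $F\rho^j=F^{1-j/3}w^{j/3}$ are non-increasing. So for every multi-index $\alpha$ with $|\alpha|\le3$ and all $y,v\in\mathbb R_+^d$,

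$$
|\partial^\alpha\Phi(y+v)|\le\Lambda^{|\alpha|}W_\alpha(y),\qquad W_\alpha(y):=\Phi(y)\prod_i\rho(y_i)^{\alpha_i}.\tag{11}
$$

**Hölder's inequality.** Fix $0\le s\le x$, and write $X=Y_s$ for the interpolating vector of the Lemma. Define the following quantities, which depend on $s$:

$$
Z=\mathbb E\Phi(X),\qquad B=\Big(\mathbb E\prod_iw(X_i)\Big)^{1/d},\qquad\kappa=\big(B^2Z^{-1/k}\big)^{1/3}\ge1 .
$$

By (3) and (8), $B=D_\lambda e^{-\bar\lambda s-\lambda(x-s)}$ and $Z^{1/d}\ge D_\omega e^{-\bar\omega s-\omega(x-s)}$. Therefore

$$
\kappa^3Z^{1/d}=B^2Z^{-1/d}\le\frac{D_\lambda^2}{D_\omega}\,e^{-\gamma_Nx}.\tag{12}
$$

Given the number $M$ of jumps up to time $s$, the $k$ pairs $(X_i,X_{i+k})$ are independent and identically distributed. (This factorisation over chromosomes is used for a discrete model in [5].) Put

$$
p=\mathbb E[w(X_1)w(X_{1+k})\mid M],\qquad q=\mathbb E[F(X_1)F(X_{1+k})\mid M],
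$$

so that $\mathbb Ep^k=B^{2k}$ and $\mathbb Eq^k=Z$. Use $F\rho^3=w$ at coordinate $i$ and $F\le w$ at the other end of the same chromosome. Hölder's inequality gives

$$
\mathbb E\big[\Phi(X)\rho(X_i)^3\big]\le\mathbb E\big[pq^{k-1}\big]\le B^2Z^{1-1/k}=\kappa^3Z .
$$

Thus each $\rho(X_i)$ has $L^3$ norm at most $\kappa$ under the probability measure $Z^{-1}\Phi(X)\,d\mathbb P$. By Hölder's inequality again, $\mathbb EW_\alpha(X)\le\kappa^{|\alpha|}Z$ for $|\alpha|\le3$.

For $h=\Phi$ or $h=T\Phi$, formula (5) bounds $|Rh(y)|$ by

$$
\frac r2\sum_{i,j}\mathbb E[J_iJ_j]\,\sup_{v\in\mathbb R_+^d}|\partial_j\partial_ih(y+v)|,
$$

and the weights $\frac r2\mathbb E[J_iJ_j]$ sum to $\sigma$. Hence (11) yields

$$
\mathbb E|T\Phi(X)|\le d\Lambda\kappa Z,\qquad\mathbb E|R\Phi(X)|\le\sigma(\Lambda\kappa)^2Z,\qquad\mathbb E|RT\Phi(X)|\le d\sigma(\Lambda\kappa)^3Z.\tag{13}
$$

**Interpolation.** Let $H(s)=-\mathbb E\,T\Phi(Y_s)\big/\big(d\,Z(s)^\theta\big)$. By (4),

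$$
H(0)=n_0(x),\qquad H(x)-\widehat n(x)=\frac{\mathbb E\,R\Phi(Y_x)}{d\,Z(x)^\theta}.
$$

By (6), applied to $T\Phi$ and to $\Phi$,

$$
H'(s)=-\frac{\mathbb E\,RT\Phi(Y_s)}{d\,Z^\theta}+\theta\,\frac{\mathbb E\,T\Phi(Y_s)\;\mathbb E\,R\Phi(Y_s)}{d\,Z^{1+\theta}} .
$$

Now (13) gives $|H'(s)|\le2\sigma\Lambda^3\kappa^3Z^{1/d}$. Since $\Lambda\kappa\ge1$, it also gives $|H(x)-\widehat n(x)|\le\frac1d\sigma\Lambda^3\kappa^3Z^{1/d}$, with $\kappa$ and $Z$ taken at $s=x$. Integrating $H'$ and using (12) and $\Lambda^3=64L$, we obtain

$$
|\widehat n(x)-n_0(x)|\le64L\,\frac{D_\lambda^2}{D_\omega}\,\sigma\Big(\frac1d+2x\Big)e^{-\gamma_Nx}.
$$

Inequality (9) finishes the proof. ∎
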